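# Recovering a tournament from few arcs: Sharp bounds for certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A score certificate of a tournament is a set of arcs that determines it, given the unlabeled list of its scores. An isomorphism certificate does the same, given an unlabeled copy of the tournament. The study of the largest size that a smallest certificate can have was begun by Fishburn, Kim, and Tetali in 1994. We solve this problem asymptotically for score certificates. Every tournament on $n$ vertices has one with at most $3n^2/8+O(n)$ arcs, and the constant $3/8$ is optimal. We also prove that the smallest isomorphism certificate of almost every tournament has $(1/2+o(1))\,n\log_2 n$ arcs. Hence the general upper bound of Alon and Ruszinkó has the correct order.

## Introduction

This paper asks how many pairwise comparisons must be disclosed in order to communicate a tournament, that is, a complete and asymmetric binary relation. The listener already has an anonymous description of the relation, of one of two kinds:

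1. its *score sequence*, which lists the numbers of wins without saying who achieved them;
2. its *isomorphism type*, which is the whole relation with the names erased.

A set of arcs that identifies the tournament is called a *score certificate* in the first case, and an *isomorphism certificate* in the second.

The question originates with Rubinstein (1996), who measures the complexity of a relation by the number of examples needed to describe it. He conjectures that no large tournament is easier to describe than a linear order. Fishburn, Kim, and Tetali (1994) introduce the two kinds of certificates, and investigate the opposite extreme as well: how hard to describe can a tournament be? For score certificates, they give tournaments that need $(7/24+o(1))n^2$ arcs. Alon and Ruszinkó (1997) prove that $(1/2-\varepsilon)n^2$ arcs always suffice, for a small absolute constant $\varepsilon>0$. They also prove that every tournament has an isomorphism certificate with at most $n\log_2 n$ arcs. We know of no later improvement of these bounds.

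The next example shows why anonymous scores are delicate.

**Example 1** (*Linear orders and carousels*). In a linear order, each arc between consecutive vertices must be disclosed, because reversing it only exchanges two scores. These $n-1$ arcs suffice.

Now let $n$ be odd, and consider the *carousel* on $\{0,\dots,n-1\}$: for $i<j$, vertex $i$ beats $j$ unless $j-i>n/2$. All scores are equal, so a reversal of arcs that preserves the score sequence must reverse a directed cycle. Thus it is enough to disclose the $(n^2-1)/8$ arcs that point from a larger index to a smaller one.

We show that reversing a vanishing fraction of the arcs of the carousel triples the size of its smallest score certificate, to about $3n^2/8$. Our main result is that no tournament is asymptotically harder. Thus three quarters of all comparisons are always enough, and are sometimes needed.

For isomorphism certificates, we determine the typical size, which is $(1/2+o(1))\,n\log_2 n$. This settles the order of magnitude in the worst case too.

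Section 1 fixes notation. Section 2 presents the lower bound (Theorem 1) and the upper bound (Theorem 2) for score certificates. Section 3 treats isomorphism certificates (Theorem 3). Section 4 discusses related work, and Section 5 lists remaining questions. Proofs are in Appendix A, except for the longer proof of Theorem 2, which occupies Appendix B.

## 1. Preliminaries

Throughout, $T$ is a tournament on $V=\{0,\dots,n-1\}$. An arc $v\to w$ has *tail* $v$ and *head* $w$. The *score* of a vertex is its out-degree. Intervals such as $[a,b)$ are intervals of integers, $z^+$ stands for $\max(z,0)$, and logarithms are in base 2.

**Definition 1.** A set $D$ of arcs of $T$ is

- a *score certificate* if no other tournament on $V$ contains $D$ and has the same multiset of scores as $T$;
- an *isomorphism certificate* if no other tournament on $V$ contains $D$ and is isomorphic to $T$.

The least sizes of such sets are denoted by $\mathrm{sc}(T)$ and $\mathrm{ic}(T)$.

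When dealing with scores, we work with in-degrees, which carry the same information. We number the vertices so that their in-degrees satisfy $d_0\le d_1\le\dots\le d_{n-1}$, breaking ties arbitrarily. An arc $v\to w$ is an *upset* if $v>w$. Let $u(k)$ be the number of upsets from $[k,n)$ to $[0,k)$, and set
$$e_i=i-d_i,\qquad I(z)=\sum_{w\in V}(z-d_w)^+ .$$
A real number $z$ *separates* $k$ if $d_w\le z$ for all $w<k$, and $d_w\ge z$ for all $w\ge k$.

The *mirror* $T^*$ is obtained by reversing all arcs and renaming each vertex $i$ as $n-1-i$. Its parameters are starred. Mirroring preserves upsets and score certificates, and $e^*_{n-1-i}=-e_i$.

The following facts are elementary; part (ii) goes back to Landau (1953).

**Lemma 1.** *For any tournament:*

(i) $e_0\le0$, $\;e_{i+1}\le e_i+1$, *and* $\sum_i e_i=0$;

(ii) $(i-n+1)/2\le e_i\le i/2$;

(iii) *vertex $i$ is the tail of at least $e_i$ upsets;*

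(iv) $u(k)=-\sum_{i<k}e_i$;

(v) *if $z$ separates $k$, then* $I(z)+u(k)=kz-\binom k2$.

## 2. Score certificates

### 2.1 Free sets

We focus on the arcs that may remain undisclosed.

**Definition 2.** A nonempty set of arcs is *neutral* if reversing it preserves the multiset of in-degrees. A set of arcs is *free* if it has no neutral subset.

Score certificates are exactly the complements of free sets. Besides upsets, we use two types of arcs to build free sets.

**Definition 3.** A *marking* is an injective map $\rho\colon S\to\mathbb Z$, with $S\subseteq V$, such that $\rho(v)\le d_v$ for all $v\in S$. Set
$$\Pi(\rho)=\{(w,v)\in V\times S:\ d_w+2\le\rho(v)\},$$
and let $Y(\rho)$ be the set of arcs $w\to v$ of $T$ with $(w,v)\in\Pi(\rho)$.

Note that $(w,v)\in\Pi(\rho)$ implies $w<v$. Thus each pair in $\Pi(\rho)$ carries either an arc of $Y(\rho)$ or an upset.

**Lemma 2.** *The set of all upsets is free. So is $Y(\rho)$, for any marking $\rho$.*

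**Definition 4.** Suppose $\theta$ separates $k$. A *guard* for $(k,\theta)$ is a set of arcs from $[0,k)$ to $[k,n)$ in which each tail $w$ occurs fewer than $\theta-d_w$ times.

The next result allows us to combine these ingredients.

**Lemma 3.** *Let $R$ be a neutral set.*

(i) *If all arcs of $R$ between $[0,k)$ and $[k,n)$ are upsets, then $R$ has no such arcs, and its part on each side is empty or neutral.*

(ii) *If the arcs of $R$ meeting $[0,k)$ form a guard for $(k,\theta)$, then $R$ has no such arcs.*

### 2.2 A perturbed carousel

**Definition 5.** For $q\ge2$, the tournament $T_{n,q}$ is defined as follows. For $i<j$, we have $j\to i$ if $j-i>n/2$ and $q$ does not divide $j-i$. Otherwise, $i\to j$.

The perturbation spreads the in-degrees over about $n/q$ consecutive values, increasing along $V$. Any dense set of arcs that are not upsets then allows two groups of vertices to exchange their scores.

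**Theorem 1.** *If $q=\lceil n^{2/3}\rceil$, then* $\mathrm{sc}(T_{n,q})\ge \frac38n^2-O(n^{5/3}\log n)$.

### 2.3 The extremal value

The perturbed carousel is asymptotically the worst case.

**Theorem 2.** *Every tournament $T$ on $n$ vertices satisfies* $\mathrm{sc}(T)\le\frac38n^2+O(n)$.

Let us sketch the argument. We split the score order at a suitable vertex, and build two free sets. Upsets across the split belong to both. On each side we fix a marking, and each of its pairs contributes an arc to exactly one of the two sets. Vertices with extreme scores may lie in too few of these pairs, and guards compensate for the loss. The two sizes add up to at least $n^2/4-O(n)$, so one of them is at least $n^2/8-O(n)$.

**Corollary 1.** *The maximum of $\mathrm{sc}(T)$ over all tournaments on $n$ vertices is* $(3/8+o(1))n^2$.

## 3. Isomorphism certificates

A set $D$ is an isomorphism certificate if and only if every permutation of $V$ that maps $D$ into $T$ is an automorphism of $T$.

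**Theorem 3.** *Let $\varepsilon>0$, and let $T$ be a uniformly random tournament on $n$ vertices. With probability tending to one,*
$$\left(\tfrac12-\varepsilon\right)n\log n\ \le\ \mathrm{ic}(T)\ \le\ \left(\tfrac12+\varepsilon\right)n\log n .$$

For the upper bound, we name each vertex by a binary string of length about $\log n$, and disclose only the ones in that string.

For the lower bound, we view the disclosed arcs at a vertex as a subcube of a Boolean cube. The *width* of a subcube is its number of fixed coordinates, and $\mu$ denotes the uniform measure. The constant $1/2$ comes from the base $4$ in the following estimate.

**Lemma 4.** *For every $\varepsilon>0$ there is $c>0$ with the following property. Let $n\ge2$, and let $C_1,C_2,\dots$ be a finite list of subcubes of $\{0,1\}^N$, of widths $w_1,w_2,\dots$. Set $p_i=\mu\big(C_i\setminus\bigcup_{l<i}C_l\big)$. Then the sum of $p_i$ over all $i$ such that*
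$$w_i\le\log n\qquad\text{and}\qquad p_i\le4^{-w_i}n^{-\varepsilon/2}$$
*is at most $n^{-c}$.*

Together with the upper bound of Alon and Ruszinkó (1997), Theorem 3 gives:

**Corollary 2.** *The maximum of $\mathrm{ic}(T)$ over all tournaments on $n$ vertices lies between $(1/2-o(1))\,n\log n$ and $n\log n$.*

## 4. Relations with the literature

### 4.1 Certificates

Kim, Tetali, and Fishburn (1997) prove that $\mathrm{sc}(T)\ge n-1$, except for the regular tournaments on three and five vertices. Poet and Shader (1998) construct score certificates of linear size for a class of nearly transitive tournaments. Corollary 1 locates the other end of the range of $\mathrm{sc}$.

The idea of ordering vertices by score and omitting either upsets or suitable forward arcs is due to Alon and Ruszinkó (1997). The sharp constant rests on the combination of markings and guards in Appendix B.

If the listener knew the score of each named vertex, any acyclic set of arcs could be omitted, and half of the arcs would always suffice. Anonymity raises this fraction to three quarters.

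### 4.2 Techniques

Theorem 1 uses a theorem on regular subgraphs of Chakraborti, Janzer, Methuku, and Montgomery (2024). It is needed only for the error term.

Naming vertices by their adjacencies to a small anchor set goes back to Babai, Erdős, and Selkow (1980). Lemma 4 is a form of the decision list compression of Lovett, Wu, and Zhang (2021). We follow their random restriction argument, with an elementary induction in place of hypercontractivity. The greedy selection in the proof of Theorem 3 follows the method of Kleitman and Winston (1982).

## 5. Concluding remarks

We have determined the leading term of the largest score certificate number. Our bounds place the second term between $-O(n^{5/3}\log n)$ and $O(n)$, and its true order is unknown.

For isomorphism certificates, we have found the constant for almost all tournaments, but only the order of magnitude in the worst case. We do not know whether $(1/2+o(1))\,n\log n$ arcs suffice for every tournament. Our results do not address Rubinstein's conjecture, which concerns the minimum of $\mathrm{ic}$.

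## Appendix A: Proofs

**Proof of Lemma 1.** Part (i) holds because the $d_i$ are nonnegative, nondecreasing, and sum to $\binom n2$. Since $(i+1)d_i\ge\sum_{w\le i}d_w\ge\binom{i+1}2$, we have $e_i\le i/2$. The other half of (ii) follows by mirroring.

If $i$ is the tail of $a$ upsets and the head of $b$ upsets, then $d_i=i-a+b$. This gives (iii). Counting arcs with head in $[0,k)$ gives $\sum_{w<k}d_w=\binom k2+u(k)$, which implies (iv) and (v). ∎

**Proof of Lemma 2.** Let $R$ be neutral, let $W$ be the set of endpoints of its arcs, and let $b=\max W$. Reversing $R$ preserves the multiset of in-degrees on $W$, whose largest entry is $d_b$.

If $R$ consists of upsets, then $b$ is not a head in $R$. Its in-degree therefore rises above $d_b$, a contradiction.

If $R\subseteq Y(\rho)$, then $b$ is not a tail in $R$, so its in-degree falls. Hence some $w\in W$ with $d_w<d_b$ acquires in-degree $d_b$. This $w$ is the tail of at least $d_b-d_w$ arcs of $R$. Their heads $v$ satisfy
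$$d_w+2\le\rho(v)\le d_v\le d_b .$$
Since $\rho$ is injective, there are at most $d_b-d_w-1$ such heads, again a contradiction. ∎

**Proof of Lemma 3.** (i) The sum of the in-degrees on $[0,k)$ is the least possible sum of $k$ entries of the multiset. Reversing $R$ lowers this sum by the number of arcs of $R$ between the two sides, so there are none. After the reversal the sum is still the least possible. Thus $[0,k)$ still carries the $k$ smallest entries, and the multiset on each side is preserved.

(ii) Let $G_0=\{w:d_w<\theta\}$. This set is included in $[0,k)$, and contains all tails of the guard. After the reversal, all in-degrees on $G_0$ are still below $\theta$. They are therefore exactly the entries below $\theta$ of the multiset, and their sum is unchanged. Since this sum has increased by the size of the guard, the guard is empty. ∎

**Proof of Theorem 1.** We use the following result of Chakraborti, Janzer, Methuku, and Montgomery (2024, Theorem 1.5):

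*There is a constant $C$ such that, for all positive integers $r\le N/2$, every graph with $N$ vertices and average degree at least $Cr\log(N/r)$ contains an $r$-regular subgraph.*

Let $F(z)$ be the number of integers $\delta$ with $n/2<\delta\le z$ and $q\nmid\delta$. In $T_{n,q}$ we have $d_i=i-F(i)+F(n-1-i)$. Hence, for $1\le i<n$,
$$d_i-d_{i-1}=\begin{cases}1&\text{if } i=n/2 \text{ or } q\mid\max(i,n-i),\\ 0&\text{otherwise.}\end{cases}$$
Thus the in-degrees are nondecreasing, and take $K\le n/q+4$ consecutive values. Each class of vertices with equal in-degree has at most $2q$ elements.

Let $U$ be a free set. It contains at most $n^2/8$ upsets, since this bounds the number of pairs with $j-i>n/2$. It contains at most $nq$ arcs within classes. Any other arc of $U$ goes from a class $P$ to a class $Q$ whose in-degree is larger by some $\Delta$, where $1\le\Delta<K$.

Suppose the arcs of $U$ from $P$ to $Q$ contain a $\Delta$-regular subgraph. Being bipartite and regular, it has as many vertices in $P$ as in $Q$. Reversing it exchanges the in-degrees of its two sides. So it is neutral, which is impossible.

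For large $n$ we have $K\le2q$. Add isolated vertices, and apply the quoted theorem with $N=4q$. It follows that $U$ has $O(qK\log n)$ arcs from $P$ to $Q$. Summing over all pairs of classes,
$$|U|\le \frac{n^2}8+nq+O(qK^3\log n)=\frac{n^2}8+O(n^{5/3}\log n).\qquad∎$$

**Remark 1.** The leading term needs only the theorem of Kővári, Sós, and Turán (1954): a graph on $n$ vertices without a fixed $K_{\Delta,\Delta}$ has $o(n^2)$ edges. Indeed, taking $q=\lceil\eta n\rceil$ for a fixed $\eta>0$ gives $|U|\le(1/8+\eta+o(1))n^2$.

**Proof of Lemma 4.** Choose $\alpha\in(0,1)$ so small that
$$c:=\log\big((1-\alpha^2)(1+\alpha)^{\varepsilon/2}\big)>0,$$
and set $\gamma=1-\log(1+\alpha)$. Let $Q$ be a random subcube with independent coordinates. Each coordinate is left unfixed with probability $\alpha$, and is otherwise fixed to a uniform bit.

*Claim: $\Pr(Q\cap A\ne\varnothing)\ge\mu(A)^\gamma$ for every $A\subseteq\{0,1\}^N$.*

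We use induction on $N$, the case $N=0$ being trivial. Let $a\ge b$ be the measures of the two sections of $A$ along the last coordinate. By induction, the probability is at least $\frac{1+\alpha}2a^\gamma+\frac{1-\alpha}2b^\gamma$. By homogeneity, it suffices to show that
$$f(t)=\frac{1+\alpha}2+\frac{1-\alpha}2\,t^\gamma-\Big(\frac{1+t}2\Big)^\gamma\ge0\qquad(0\le t\le1).$$
We have $f(0)=f(1)=0$. The derivative $f'(t)$ has the sign of $1-\alpha-\big(\frac{2t}{1+t}\big)^{1-\gamma}$, which decreases in $t$. Thus $f$ first increases and then decreases, and the claim follows.

Set $A_i=C_i\setminus\bigcup_{l<i}C_l$. Let $E_i$ be the event that $Q$ meets $A_i$ and $Q\subseteq C_i$. These events are pairwise disjoint.

For $Q$ to meet $A_i$, each fixed coordinate of $C_i$ must be unfixed or correctly fixed in $Q$, which has probability $\frac{1+\alpha}2$. For $E_i$ it must be correctly fixed, which has probability $\frac{1-\alpha}2$. The condition on the remaining coordinates is the same in both cases. Hence
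$$1\ge\sum_i\Pr(E_i)\ge\sum_i\Big(\frac{1-\alpha}{1+\alpha}\Big)^{w_i}p_i^{\gamma}.\tag{1}$$

For an index $i$ as in the statement, with $p_i>0$, we have
$$p_i^{1-\gamma}=(1+\alpha)^{\log p_i}\le(1+\alpha)^{-2w_i-(\varepsilon/2)\log n}.$$
So the ratio of $p_i$ to the $i$-th term of the last sum in (1) is at most
$$(1-\alpha^2)^{-w_i}(1+\alpha)^{-(\varepsilon/2)\log n}\le n^{-c}.$$
Summing over these indices proves the lemma. ∎

**Proof of Theorem 3.** Here the vertices are not ordered by score. We write "w.h.p." for "with probability tending to one".

*Upper bound.* Fix a set $B$ of $b=\lceil8\log n\rceil+1$ vertices. We first show that w.h.p. the inclusion is the only arc-preserving injection $\varphi\colon B\to V$.

Suppose $\varphi$ moves exactly $k\ge1$ vertices. If it exchanges two vertices, it cannot preserve arcs. Otherwise it moves every unordered pair in $B$ that contains a moved vertex, and there are at least $k(b-1)/2$ such pairs.

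Each of them imposes a constraint linking its orientation to that of its image. These constraints form paths, and cycles of length at least two. After deleting one constraint from each cycle, at least half of them remain, and they hold independently with probability $1/2$. Hence $\varphi$ preserves arcs with probability at most $2^{-k(b-1)/4}\le n^{-2k}$. There are at most $(bn)^k$ such maps, and $\sum_{k\ge1}(b/n)^k\to0$.

For $v\notin B$, let $x_v\in\{0,1\}^b$ record which vertices of $B$ are beaten by $v$. W.h.p. these strings are distinct. In particular, w.h.p. $T$ has no nontrivial automorphism.

Put $\ell=\lceil\log n+\log\log n\rceil$. The *name* of $v$ is the prefix of $x_v$ of length $\ell$ if no other string has that prefix, and is the whole of $x_v$ otherwise. A given vertex has a long name with probability at most $1/\log n$. So w.h.p. at most $n/\sqrt{\log n}$ vertices have long names.

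Let $D$ consist of all arcs inside $B$, and the arcs corresponding to the ones in all names. W.h.p. $|D|=(1/2+o(1))\,n\log n$.

Suppose a permutation $\pi$ maps $D$ into $T$. Then it fixes $B$ pointwise, and $x_{\pi(v)}$ has a one wherever the name of $v$ does. Thus either $x_{\pi(v)}$ begins with that name, in which case $\pi(v)=v$, or $x_{\pi(v)}$ is lexicographically larger than $x_v$. A permutation of a finite chain that lowers no element is the identity. Hence $D$ is a certificate.

*Lower bound.* We may assume that $\varepsilon<1/4$ and $n$ is large. Set $s=\lfloor n/\log^5n\rfloor$ and $t=n^{1-\varepsilon/2}$.

*Step 1: an unlikely event.* Fix $S\subseteq V$ of size $s$. For $v\in S$, let $x_v\in\{0,1\}^{V\setminus S}$ record the arcs between $v$ and $V\setminus S$. These strings are independent and uniform.

Let $\Lambda=(C_1,\dots,C_a)$ be a list of at most $t$ subcubes, each of width at most $\log n$. Set $K_i=C_1\cup\dots\cup C_i$ for $0\le i\le a$. Let $\mathscr H_i$ be the family of all subcubes $H$ whose width $h$ is at most $\log n$ and such that
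$$\mu(H\setminus K_i)\le4^{-h}n^{-\varepsilon/2}.$$
Define
$$Z(\Lambda)=\bigcup_{i=0}^a\ \bigcup_{H\in\mathscr H_i}(H\setminus K_i).$$
Form the list $\mathscr H_0,C_1,\mathscr H_1,\dots,C_a,\mathscr H_a$, ordering each family arbitrarily. For any point of $Z(\Lambda)$, the first entry containing it comes from one of the families $\mathscr H_i$. All these entries satisfy the conditions of Lemma 4. Hence $\mu(Z(\Lambda))\le n^{-c}$.

Let $E(S)$ be the event that, for some $\Lambda$, at least $\varepsilon s/8$ vertices $v\in S$ satisfy $x_v\in Z(\Lambda)$. There are $2^{O(t\log^2n)}=2^{o(s)}$ lists. Therefore, uniformly in $S$,
$$\Pr(E(S))\le2^{o(s)}\,2^s\,n^{-c\varepsilon s/8}=o(1).\tag{2}$$

Now fix a tournament $T$ with no nontrivial automorphism, and suppose it has a certificate $D$ with $|D|\le(1/2-\varepsilon)n\log n$. We show that $E(S)$ holds for at least a fraction $\varepsilon/4$ of all sets $S$. Averaging (2) over $S$ then proves that such tournaments have probability $o(1)$, as required.

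*Step 2: cheap vertices.* Neighbors and degrees now refer to the undirected graph of $D$. Call a vertex *heavy* if its degree exceeds $\log^2n$, and *light* otherwise. At most $n/\log n$ vertices are heavy.

Let $h(v)$ and $l(v)$ be the numbers of heavy and light neighbors of $v$. Call a light vertex *cheap* if
$$2h(v)+l(v)\le(1-\varepsilon)\log n .$$
The sum of $2h(v)+l(v)$ over all light vertices is at most $2|D|\le(1-2\varepsilon)n\log n$. So at most $(1-\varepsilon)n$ light vertices are not cheap, and at least $3\varepsilon n/4$ vertices are cheap.

Choose $S$ uniformly at random. Let $J$ be the set of cheap $v\in S$ such that no other vertex of $S$ is a neighbor of $v$, or of a light neighbor of $v$. For each $v$, this excludes at most $2\log^3n$ vertices. Hence $\mathbb E|J|\ge\varepsilon s/2$. Since $|J|\le s$, we have $|J|\ge\varepsilon s/4$ with probability at least $\varepsilon/4$. Fix such an $S$.

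*Step 3: greedy selection.* For $v\in J$, let $C_v$ be the subcube of strings that agree with $x_v$ on all neighbors of $v$. Let $H_v$ be the subcube of strings that agree with $x_v$ on its heavy neighbors.

There is no cyclic sequence of two or more distinct vertices $v_i\in J$ such that $x_{v_{i+1}}\in C_{v_i}$ for all $i$. Otherwise, the cyclic permutation $v_i\mapsto v_{i+1}$ would map $D$ into $T$. Thus we can order $J$ so that $x_v\notin C_w$ whenever $w$ precedes $v$.

Scan $J$ in this order. At vertex $v$, let $K$ be the union of the subcubes kept so far, and keep $C_v$ if $\mu(C_v\setminus K)\ge1/t$. The resulting list $\Lambda$ has at most $t$ entries.

Suppose $C_v$ is not kept. Membership in $K$ does not depend on the coordinates at the light neighbors of $v$, because no other vertex of $J$ is adjacent to them. Since $v$ is cheap,
$$\mu(H_v\setminus K)=2^{l(v)}\mu(C_v\setminus K)<2^{l(v)}/t\le4^{-h(v)}n^{-\varepsilon/2}.$$
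Moreover, $x_v\in H_v\setminus K$. Hence $x_v\in Z(\Lambda)$. This holds for at least $|J|-t\ge\varepsilon s/8$ vertices, so $E(S)$ occurs. ∎

## Appendix B: Proof of Theorem 2

We must find a free set of size at least $n^2/8-O(n)$. All implied constants below are absolute. Lemma 5 disposes of an easy case, and Lemma 6 selects the vertex at which the order is split. Lemma 7 combines constructions on the two sides, and Lemma 8 supplies those constructions.

We repeatedly use the following count. If the values of a marking $\rho$ form an interval $[a,z)$, where $a\le z$, then
$$|\Pi(\rho)|=I(z-2)-I(a-2)\ge I(z)-I(a)-2n.\tag{3}$$

### Choosing the split

**Lemma 5.** *If $\max_i e_i\le n/4$ or $\min_i e_i\ge-n/4$, then there is a free set of size at least $n^2/8-n$.*

*Proof.* By mirroring, assume $y:=\max_ie_i\le n/4$. By Lemma 1(i), $y\ge0$. The map $\rho(v)=v-y$ is a marking on $V$, and (3) gives
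$$|\Pi(\rho)|\ge I(n-y)-2n\ge n(n-y)-\binom n2-2n\ge\frac{n^2}4-2n .$$
Either half of these pairs carry upsets, or half of them carry arcs of $Y(\rho)$. Now apply Lemma 2. ∎

From now on, fix vertices $m$ and $M$ at which $e$ attains its minimum and its maximum, and assume
$$e_m<-n/4,\qquad e_M>n/4 .$$
By Lemma 1(ii), $m<n/2<M$. In the mirror we use $m^*=n-1-M$ and $M^*=n-1-m$.

**Definition 6.** A vertex $j\in[m,M]$ is a *pivot* if $e_i\le e_j$ for all $i\in[m,j]$, and $e_i\ge e_j$ for all $i\in[j,M]$.

Both $m$ and $M$ are pivots, and mirroring sends pivots to pivots.

**Lemma 6.** *Either $T$ or $T^*$ has a pivot $j$ such that $e_j\le0$ and $j-2e_j\le n/2$.*

*Proof.* Take consecutive pivots $j<j'$ with $e_j\le0<e_{j'}$. We claim that each integer $h$ with $e_j<h<e_{j'}$ is attained by $e$ at least twice in $(j,j')$.

Let $i$ be the first index after $j$ with $e_i\ge h$. Since $e$ rises by at most one at each step, $e_i=h$ and $i<j'$. All values of $e$ on $[m,i]$ are at most $h$, yet $i$ is not a pivot. Hence $e_{i'}<h$ for some $i'\in(i,M]$. Since $j'$ is a pivot, $i'<j'$. So $h$ is attained again between $i'$ and $j'$, as claimed.

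The claim gives $j'-j-1\ge2(e_{j'}-e_j-1)$, that is,
$$j'-2e_{j'}\ge j-2e_j-1 .$$
If $j-2e_j\le n/2$, we are done. Otherwise $(n-1-j')+2e_{j'}<n/2$, and the mirror image of $j'$ is the required pivot. ∎

### Plans

**Definition 7.** A *plan* for a pivot $j$ consists of

- an integer $k\in[0,j]$, and a guard $\Gamma$ for some pair $(k,\theta)$;
- a marking $\rho$ whose domain $S$ is included in $[k,j)$;
- a set $N$ of upsets whose tails lie in $[k,j)\setminus S$.

We allow $k=0$ and $\Gamma=\varnothing$. The *gain* of the plan is
$$g=|\Pi(\rho)|+|N|+|\Gamma|-u(k)-I(d_j).$$

**Lemma 7.** *Consider a plan for a pivot $j$ of $T$, and a plan for the pivot $j^*=n-1-j$ of $T^*$, with gains $g$ and $g^*$. Suppose no arc of $\Gamma$ has its head in $[n-k^*,n)$. Then $T$ has free sets $U_1$ and $U_2$ such that*
$$|U_1|+|U_2|\ge\frac{j^2+(j^*)^2}2+(j^*-j)\,e_j+g+g^*.$$

*Proof.* Transport all starred sets back to $T$. Set
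$$A=[0,j),\qquad B=(j,n),\qquad G=[0,k)\subseteq A,\qquad G^*=[n-k^*,n)\subseteq B .$$
Let $C$ be the set of upsets lying neither inside $A$ nor inside $B$. Then $|C|\ge u(j)$ and $|C|\ge u^*(j^*)$.

Let $X$ be the union of $C$, $N$, $N^*$, and the upsets carried by the pairs in $\Pi(\rho)$ and $\Pi(\rho^*)$. This union is disjoint. An arc of $X$ that meets $G$ is an upset entering $G$ from outside, so there are at most $u(k)$ such arcs. Likewise, at most $u^*(k^*)$ arcs of $X$ meet $G^*$. Delete both kinds of arcs to obtain $X'$, and define
$$U_1=X'\cup\Gamma\cup\Gamma^*,\qquad U_2=C\cup Y(\rho)\cup Y(\rho^*).$$
These unions are disjoint as well.

Suppose $R\subseteq U_1$ is neutral. Its arcs meeting $G^*$ lie in $\Gamma^*$, so there are none, by Lemma 3(ii) applied to the mirror. Its arcs meeting $G$ then lie in $\Gamma$, so there are none of these either. Thus $R$ consists of upsets, contradicting Lemma 2.

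Suppose $R\subseteq U_2$ is neutral. Apply Lemma 3(i) at $j$ and at $j+1$. It shows that $R$ avoids $C$, and that its parts in $A$ and $B$ are empty or neutral. By Lemma 2 both parts are empty, a contradiction.

Thus $U_1$ and $U_2$ are free. Each pair of $\Pi(\rho)$ carries an arc of exactly one of $X$ and $Y(\rho)$, and similarly for $\rho^*$. Therefore
$$|U_1|+|U_2|\ge\big(u(j)+I(d_j)+g\big)+\big(u^*(j^*)+I^*(d^*_{j^*})+g^*\big).$$
By Lemma 1(v),
$$u(j)+I(d_j)=jd_j-\binom j2\ge \frac{j^2}2-je_j .$$
The same inequality holds in the mirror, where $e^*_{j^*}=-e_j$. ∎

**Lemma 8.** *Let $j$ be a pivot, and $y=e_j$. Let $r$ be the least index such that $e_i\le y$ for all $i\in[r,j]$, and set $L=I(r-y)$.*

(a) *There is a plan with $k=0$ and gain at least $-L-2n$. If $r=0$, then $L=0$.*

(b) *If $r=0$ and $y\ge0$, there is a plan with $k=0$ and gain at least $y^2/2-3n$.*

(c) *Let $(\lambda,\kappa)$ be either $(\frac12,0)$ or $(1,\frac14)$. Suppose $r>0$ and $e_m\le y-\lambda m$. Then there is $k\in[r,m]$ such that $\theta=(1+\lambda)k-y$ separates $k$, and every guard $\Gamma$ for $(k,\theta)$ belongs to a plan with gain at least*
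$$L+yk+\kappa k^2-\big(I(\theta)-|\Gamma|\big)-3n .$$

*Proof.* Note that $r\le m$, because $j$ is a pivot.

(a) Take $N=\varnothing$ and $\rho(v)=v-y$ on $[r,j)$. The values of $\rho$ form the interval $[r-y,d_j)$, so (3) gives the bound. If $r=0$, then $d_0\ge-y$, and hence $L=0$.

(b) For $1\le h\le y$, let $v_h$ be the first vertex at which $e$ equals $h$. By Lemma 1(i), $v_1<\dots<v_y\le j$. At least $j-y=d_j$ vertices of $[0,j)$ differ from all the $v_h$. Let $\rho$ number the first $d_j$ of them by $0,1,\dots,d_j-1$, in order.

If such a vertex $v$ has $e_v=h\ge1$, then $v_1,\dots,v_h$ precede it. Thus $\rho(v)\le v-e_v^+\le d_v$ in all cases, and $\rho$ is a marking. By (3), $|\Pi(\rho)|\ge I(d_j)-2n$.

Let $N$ be the set of upsets with tail among $v_1,\dots,v_{y-1}$. By Lemma 1(iii), $|N|\ge y(y-1)/2\ge y^2/2-n$.

(c) Let $k$ be the least index in $[r,m]$ with $e_k\le y-\lambda k$. Then $d_k\ge\theta$. Since $e_{r-1}>y$, and by the minimality of $k$,
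$$d_w<r-y\quad(w<r),\qquad d_w<(1+\lambda)w-y\quad(r\le w<k).\tag{4}$$
Thus $\theta$ separates $k$. Take $N=\varnothing$ and $\rho(v)=v-y$ on $[k,j)$. By (3), the gain is at least
$$\big(I(\theta)-I(k-y)\big)-u(k)-\big(I(\theta)-|\Gamma|\big)-2n.\tag{5}$$

We first bound $u(k)$. Since $r-y$ separates $r$, Lemma 1(v) gives $u(r)=r(r+1)/2-ry-L$. Moreover, $-e_w<\lambda w-y$ for $r\le w<k$. By Lemma 1(iv),
$$u(k)\le\frac{r^2}2+\frac{\lambda(k^2-r^2)}2-yk-L+n.\tag{6}$$

Next, since $\theta-(k-y)=\lambda k$, the inequalities (4) give
$$I(\theta)-I(k-y)=\sum_{w<k}\min(\theta-d_w,\lambda k)\ \ge\ \lambda kr+\sum_{i=1}^{k-r}\min\big((1+\lambda)i,\lambda k\big).\tag{7}$$

If $\lambda=\frac12$, the right side of (7) is at least
$$\frac{kr}2+\frac{(k-r)^2}4=\frac{k^2+r^2}4,$$
which equals the sum of the first two terms on the right side of (6).

If $\lambda=1$, the right side of (7) is at least $\sum_{i=1}^k\min(2i,k)\ge3k^2/4$, while those two terms add up to $k^2/2$.

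In both cases, $I(\theta)-I(k-y)-u(k)\ge L+yk+\kappa k^2-n$. Substituting this into (5) proves (c). ∎

### Completing the proof

By Lemma 6, after mirroring if necessary, there is a pivot $j$ with
$$e_j=-p,\qquad j=\frac n2-x,\qquad 0\le2p\le x .$$
Its mirror image is $j^*=n/2+x-1$, and $e^*_{j^*}=p$.

Since $e$ rises by at most one at each step, we have $j-m>n/4-p$, $\;j^*-m^*>n/4+p$, and $M-m>n/2$. These inequalities yield
$$m<\frac n4-p,\qquad m^*<\frac n4+x-p,\qquad m+m^*<\frac n2.\tag{8}$$

*Step 1: there is a plan for $j^*$ with $k^*\le m^*$ and*
$$g^*\ge\frac{p^2}2-x(x-2p)-O(n).\tag{9}$$

If $r^*=0$, this follows from Lemma 8(b). Suppose $r^*>0$. By (8), $e^*_{m^*}<-n/4<p-m^*/2$. So Lemma 8(c) applies to $T^*$ with $\lambda=\frac12$. It gives $k^*\le m^*$ and $\theta^*=\frac32k^*-p$. Note that $k^*\ge r^*>e^*_{r^*-1}>p$.

For $w<k^*$, let $a_w$ be the in-degree of $w$ in the subtournament of $T^*$ on $[0,k^*)$. Then $w$ has $n-k^*-d^*_w+a_w$ out-neighbors in $[k^*,n)$. Set $z=(\theta^*+k^*-n)^+$. A largest guard contains at least
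$$\theta^*-d^*_w-1-(z-a_w)^+$$
arcs with tail $w$. If exactly $b$ vertices $w<k^*$ satisfy $a_w<z$, then
$$\sum_{w<k^*}(z-a_w)^+\le bz-\binom b2\le\frac{z^2}2+n .$$
Hence $|\Gamma^*|\ge I^*(\theta^*)-z^2/2-2n$.

By (8),
$$\theta^*+k^*-n=\Big(k^*-\frac n4-p\Big)+\frac32\Big(k^*-\frac n2\Big)\le x-2p .$$
Thus $z^2/2\le x(x-2p)$. Lemma 8(c) now gives $g^*\ge pk^*-x(x-2p)-5n$, which implies (9).

*Step 2: there is a plan for $j$ whose guard avoids $[n-k^*,n)$, and such that*
$$g\ge-\frac{p^2}2-O(n).\tag{10}$$

If $L\le p^2/2$, this follows from Lemma 8(a). Suppose $L>p^2/2$, so that $r>0$. By (8), $e_m<-n/4<-p-m$. So Lemma 8(c) applies with $\lambda=1$. It gives $k\le m$ and $\theta=2k+p$. Again by (8),
$$\theta+k+k^*\le(2m+p)+(m+m^*)<n .$$
Therefore each $w<k$ has at least $n-d_w-k-k^*\ge\theta-d_w$ out-neighbors in $[k,n-k^*)$. So there is a guard with all heads in this interval and $|\Gamma|\ge I(\theta)-n$. The resulting plan has gain
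$$g\ge L-pk+\frac{k^2}4-4n=L-p^2+\Big(\frac k2-p\Big)^2-4n\ge-\frac{p^2}2-4n .$$

*Step 3.* Apply Lemma 7 to these two plans. We have
$$\frac{j^2+(j^*)^2}2-(j^*-j)\,p\ \ge\ \frac{n^2}4+x(x-2p)-n .$$
Adding (9) and (10), we obtain $|U_1|+|U_2|\ge n^2/4-O(n)$. Hence one of the two free sets has at least $n^2/8-O(n)$ arcs. Its complement is a score certificate with at most $3n^2/8+O(n)$ arcs. ∎
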